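\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\AutS}{\operatorname{Aut}_{\mathrm{Scl}}(\CC)}
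\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[The Liouville Theorem for Calabi-Yau Cones]{A Short Proof of the Liouville Theorem and $C^{\alpha}$-Estimate for Calabi-Yau Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klemmensen proved that a constant scalar curvature K\"ahler metric which is uniformly equivalent to a Calabi-Yau cone metric is a pullback of that metric by a holomorphic automorphism commuting with scaling. We give a short proof. The metrics in question form a compact family, on which we extremize a Gaussian volume. The Laplacian comparison theorem shows that the extremal metrics are cones, and Liouville's theorem for subharmonic functions on $\C$ identifies their scaling vector fields.

We then recover Klemmensen's $C^{0,\alpha}$-estimate at the apex, and the polynomial convergence to the tangent cone, from a single blowup argument.
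\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Riebesehl-Schulz \cite{RS} showed that a K\"ahler metric on $\C^m$ has constant coefficients if it has constant determinant and is uniformly equivalent to the Euclidean metric. Hein \cite{Hein} extended this to products of $\C^m$ with a compact Calabi-Yau manifold, and Li-Li-Zhang \cite{LLZ} found a simpler proof of the extension. Through the scaling method of Simon \cite{Simon}, theorems of this kind yield a priori estimates, as in the work of Chen-Wang \cite{CW} and Hein-Tosatti \cite{HT}.

At a conical singularity, the estimate one hopes for is polynomial convergence of the metric to a cone metric. For singular K\"ahler-Einstein metrics, such results were obtained by Hein-Sun \cite{HS} and Chiu-Sz\'ekelyhidi \cite{CS} using the theory of Donaldson-Sun \cite{DS}. Klemmensen \cite{Kle} proved a Liouville theorem on Calabi-Yau cones and deduced polynomial convergence for every K\"ahler metric of bounded scalar curvature that is uniformly equivalent to the cone metric. Benabida \cite{Ben} has since applied this Liouville theorem to asymptotically conical manifolds.

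The only proof of the Liouville theorem that we know of is the one in \cite{Kle}. It develops Gaussian bounds for the heat kernel on the incomplete cone, and uses an entropy to show that the limits of the metric at the apex and at infinity are cones. Their Reeb fields are then identified by combining a classification of holomorphic vector fields \cite{HS}, an equivariant affine embedding, the Jordan-Chevalley decomposition, and the volume minimization of Martelli-Sparks-Yau \cite{MSY}. The uniqueness theorem for Sasaki-Einstein metrics \cite{BM,NS} supplies the automorphism. In this paper we keep the last step and replace all the preceding ones by two elementary arguments.

\subsection{Structure of the Paper}

Section \ref{sec:liouville} proves the following theorem of \cite{Kle}. Here $\AutS$ is the group of biholomorphisms of $\CC$ that commute with scaling, and cscK stands for constant scalar curvature K\"ahler.

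\begin{mtheorem}[Theorem \ref{thm:liouville}]\label{thmA}
On a Calabi-Yau cone $(\CC,\omega_\CC)$, every cscK metric $\omega$ with $C^{-1}\omega_\CC\leq\omega\leq C\omega_\CC$ for some $C\geq1$ has the form $\Psi^*\omega_\CC$ with $\Psi\in\AutS$.
\end{mtheorem}

As in \cite{Kle}, we begin by showing that $\omega$ is Ricci-flat. The Ricci-flat K\"ahler metrics obeying the given bounds form a compact set $\K_C$ that is invariant under rescaling. On it we consider
\[
\Theta(\omega)=\int_\CC e^{-\rho^2/2}\,dV_\omega ,
\]
where $\rho$ is the $\omega$-distance to the apex. The first argument (Section \ref{sec:gauss}) shows that if $\Theta$ is stationary under rescaling at $\omega$, then $\omega$ is a cone metric. The second (Section \ref{sec:field}) shows that such a cone has the same scaling field as $\omega_\CC$: on each complex orbit of that field, $\log(\rho/r)$ is a bounded subharmonic function on $\C$, hence constant. It follows that the maximum and minimum of $\Theta$ on $\K_C$ both equal $\Theta(\omega_\CC)$. Every point of $\K_C$ is therefore stationary, and the theorem follows.

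The first argument is a form of the equality case in the Bishop-Gromov inequality, and $\Theta$ is the static version of Perelman's reduced volume \cite{Per}; compare also \cite{CCo}. The idea of using a quantity that is monotone under rescaling is already present in \cite{Kle}. The second argument is a familiar device from pluripotential theory. What we contribute is the observation that these two facts, with compactness, reduce Theorem \ref{thmA} to the uniqueness theorem for Sasaki-Einstein metrics.

Section \ref{sec:holder} gives new proofs of the other two main results of \cite{Kle}. The seminorm below is recalled in Definition \ref{def:seminorm}. It involves a family $\UU$ of coordinate balls.

\begin{mtheorem}\label{thmB}
For each Calabi-Yau cone $(\CC,\omega_\CC)$ there is $\alpha_0\in(0,1]$ with the following property. If $0<\alpha<\alpha_0$ and $\omega$ is a K\"ahler metric on $B_3(o)$ with
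\begin{equation}\label{eq:hyp}
C^{-1}\omega_\CC\leq\omega\leq C\omega_\CC,\qquad |\Scal(\omega)|\leq D,
\end{equation}
then $[\omega]'_{\alpha,B_1(o),\Sigma^2_{3C}\times\Sigma^2_{\loc}}\leq C'$, where $C'$ depends only on the cone, $C$, $D$, $\alpha$ and $\UU$.
\end{mtheorem}

\begin{mcor}\label{corC}
In the setting of Theorem \ref{thmB}, there is $\Psi\in\AutS$ such that
\[
|\Psi^*\omega-\omega_\CC|_{\omega_\CC}\leq C'r^\alpha
\]
on the whole domain of $\Psi^*\omega$. If $\Scal(\omega)=0$, then for every $k\geq0$ we have
\[
|\nabla_{\omega_\CC}^k(\Psi^*\omega-\omega_\CC)|_{\omega_\CC}\leq C_k'r^{\alpha-k}
\quad\text{on }\Psi^{-1}(B_2(o))\supset B_{2/\sqrt C}(o).
\]
The constants depend only on the cone, $C$, $D$, $\alpha$ and $k$.
\end{mcor}

Both statements follow from one decay estimate, Proposition \ref{prop:decay}. Its proof is a blowup argument in the manner of \cite{Simon,HT,Kle}. As in the work of Allard-Almgren \cite{AA}, the polynomial rate comes from the fact that homogeneous solutions of the linearized equation are tangent to actual cones. We only blow up annuli centered at the apex, so there are no cases to distinguish. We also linearize the scalar curvature itself, so no separate Schauder estimate at the apex is needed. The linearized equation is solved in Appendix \ref{app}.

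Apart from textbook Riemannian geometry, complex analysis and linear elliptic theory, the proofs rely on two results, stated as Theorems \ref{thm:NS} and \ref{thm:EK}. Both are also needed in \cite{Kle}. No result of \cite{Kle} is used.

\section{The Liouville Theorem}\label{sec:liouville}

\begin{definition}
A \emph{K\"ahler cone} is a K\"ahler manifold $(\CC,J,g_\CC,\omega_\CC)$ of complex dimension $m$ with $\CC=\R_+\times L$ and $g_\CC=dr^2+r^2h$, where $(L,h)$ is closed and connected. Its metric completion adds one point, the \emph{apex} $o$. The \emph{scaling field} $X=r\partial_r$ and the \emph{Reeb field} $\xi=JX$ are commuting real holomorphic vector fields, and $\xi r=0$. We call the cone \emph{Calabi-Yau} if it is Ricci-flat and $m\geq2$.
\end{definition}

In \cite{Kle} the cone is assumed to be simply connected. This implies $m\geq2$, and we will not need it otherwise.

\begin{notation}
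We fix a Calabi-Yau cone and write $n=2m$, $B_R(o)=\{0<r<R\}$ and $S_R=\{r=R\}$. With $\Phi_\lambda(r,y)=(\lambda r,y)$, the \emph{rescaling} of a metric is $\omega_\lambda=\lambda^{-2}\Phi_\lambda^*\omega$. We write $\K_C$ for the set of Ricci-flat K\"ahler metrics on $(\CC,J)$ satisfying
\begin{equation}\label{eq:equiv}
C^{-1}\omega_\CC\leq\omega\leq C\omega_\CC .
\end{equation}
In this section, norms, gradients and Laplacians refer to the Riemannian metric $g$ of the form $\omega$ under discussion. The constant $C'$ may change from line to line.
\end{notation}

\begin{theorem}\label{thm:liouville}
A cscK metric $\omega$ on $\CC$ satisfying \eqref{eq:equiv} equals $\Psi^*\omega_\CC$ for some $\Psi\in\AutS$.
\end{theorem}

The first result we quote is the Bando-Mabuchi theorem \cite{BM}, as extended to Sasaki manifolds by Nitta-Sekiya \cite[Theorem A]{NS}. For its formulation on the cone, see also \cite[Proposition 4.8]{DS}.

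\begin{theorem}\label{thm:NS}
Let $\omega$ be a Ricci-flat K\"ahler cone metric on $(\CC,J)$ whose scaling field is $X$. Then $\omega=\Psi^*\omega_\CC$ for some $\Psi\in\AutS$.
\end{theorem}

This is a special case of Theorem \ref{thm:liouville}, so every proof has to include it. The second result is the interior Evans-Krylov estimate, in the form given by Wang \cite[Theorem 1.1]{Wang}.

\begin{theorem}\label{thm:EK}
Let $u$ be a smooth plurisubharmonic function on the unit ball of $\C^m$ with $\det(u_{j\bar k})=e^F$. Suppose that $|u|$, $\sum_j u_{j\bar j}$ and $\|F\|_{C^{0,\gamma}}$ are at most $\Lambda$, where $0<\gamma<1$. Then $\|u\|_{C^{2,\beta}}\leq C'$ on the ball of radius $\frac12$, with $\beta>0$ and $C'$ depending only on $m,\gamma,\Lambda$.
\end{theorem}

We apply it to local potentials. Recall that a smooth closed real $(1,1)$-form $\theta$ on a ball in $\C^m$ can be written on any smaller concentric ball as
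\begin{equation}\label{eq:pot}
\theta=\ddb u,\qquad \|u\|_{C^0}\leq C'\|\theta\|_{C^0}.
\end{equation}
Indeed, write $\theta=d\zeta$ by the Poincar\'e lemma, solve $\overline\partial v=\zeta^{0,1}$ with an $L^2$-bound, and put $u=2\operatorname{Im}v$. The Euclidean Laplacian of $u$ is bounded by $C'|\theta|$, so the $L^2$-bound gives an interior $C^0$-bound.

\subsection{From Constant Scalar Curvature to a Compact Family}

\begin{lemma}\label{lem:const}
Let $\omega$ satisfy \eqref{eq:equiv}. A bounded smooth function $F$ on $\CC$ with constant Laplacian is constant.
\end{lemma}

\begin{proof}
After changing the sign of $F$, assume that $\Delta F=a\geq0$. Let $v=(F-k)_+$ with $k\in\R$, and let $\chi$ be a cutoff function. Testing the equation with $\chi^2v$ gives
\begin{equation}\label{eq:cacc}
\int\chi^2\left(av+\tfrac12|\nabla v|^2\right)dV\leq2\int v^2|\nabla\chi|^2\,dV .
\end{equation}
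Take $k=\inf F-1$ and $\chi=\chi_0(r/R)$ for a fixed nonzero $\chi_0\in C_c^\infty(\R_+)$. Then $aR^n\leq C'R^{n-2}$ for all $R$, so $a=0$.

Next take $k>\max_{S_R}F$, so that $v$ vanishes near $S_R$, and apply \eqref{eq:cacc} on $B_R(o)$. Choose $\chi=0$ on $B_\epsilon(o)$, $\chi=1$ outside $B_{2\epsilon}(o)$, and $|\nabla\chi|\leq C'/\epsilon$. The right-hand side is $O(\epsilon^{n-2})$, so $v=0$ on $B_R(o)$. The same applies to $-F$. Hence $F$ obeys the maximum and minimum principles on $B_R(o)$.

Now put $u=F-\inf F$. The rescaled metrics $\omega_R$ satisfy \eqref{eq:equiv} and $L$ is connected. Moser's Harnack inequality \cite[Theorem 8.20]{GT}, applied along a chain of balls covering $S_1$, therefore gives $\max_{S_R}u\leq H\min_{S_R}u$ with $H$ independent of $R$. Thus
\[
\sup_{B_R(o)}u\leq\max_{S_R}u\leq H\min_{S_R}u\leq H\inf_{B_R(o)}u .
\]
The right-hand side tends to $0$ as $R\to\infty$, so $u=0$.
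\end{proof}

\begin{corollary}\label{cor:compact}
Every cscK metric satisfying \eqref{eq:equiv} belongs to $\K_C$. The set $\K_C$ is invariant under rescaling and compact in $C^\infty_{\loc}(\CC)$.
\end{corollary}

\begin{proof}
The function $F=\log(\omega^m/\omega_\CC^m)$ is bounded, and $\Delta F=-\Scal(\omega)$. By Lemma \ref{lem:const}, $\omega^m=c\,\omega_\CC^m$ for a constant $c\in[C^{-m},C^m]$, so $\omega$ is Ricci-flat. For this equation, \eqref{eq:pot}, Theorem \ref{thm:EK} and the Schauder estimates bound all derivatives of $\omega$ on compact sets, uniformly over $\K_C$. The conditions defining $\K_C$ are preserved by smooth limits and by rescaling.
\end{proof}

\subsection{Stationary Points of the Gaussian Volume}\label{sec:gauss}

Let $\omega\in\K_C$. By \eqref{eq:equiv}, the completion of $(\CC,g)$ is $\CC\cup\{o\}$, and it is a proper length space. Define
\[
\rho=\dist_\omega(o,\cdot),\qquad f=\tfrac12\rho^2,\qquad \Theta(\omega)=\int_\CC e^{-f}\,dV .
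\]
The integral converges because
\begin{equation}\label{eq:rho}
C^{-1/2}r\leq\rho\leq C^{1/2}r .
\end{equation}
Every $x\in\CC$ is joined to $o$ by a shortest path. This path meets $o$ only at its endpoint and is a smooth geodesic elsewhere. In particular the Lipschitz function $\rho$ has $|\nabla\rho|=1$ almost everywhere, that is, $|\nabla f|^2=2f$.

\begin{lemma}\label{lem:cont}
The function $\Theta$ is continuous on $\K_C$.
\end{lemma}

\begin{proof}
Fix $x\in\CC$ and $0<\epsilon<r(x)$. The distance $\dist_\omega(x,S_\epsilon)$ differs from $\rho(x)$ by at most $\sqrt C\epsilon$. It can be computed using paths of length at most $\sqrt C\,r(x)$ that stop on first reaching $S_\epsilon$. These paths stay in the compact set $\{\epsilon\leq r\leq(C+1)r(x)\}$, so $\dist_\omega(x,S_\epsilon)$ depends continuously on $\omega\in\K_C$. Letting $\epsilon\to0$ shows the same for $\rho(x)$. Now use \eqref{eq:rho} and dominated convergence.
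\end{proof}

\begin{lemma}\label{lem:comparison}
For $\omega\in\K_C$, the distribution $\mu=n-\Delta f$ is a nonnegative measure on $\CC$.
\end{lemma}

\begin{proof}
This is Calabi's barrier argument \cite{Cal}, which the apex does not affect. Given $x$, let $p$ be the point with $\rho(p)=\delta\in(0,\rho(x))$ on a shortest path from $x$ to $o$. This geodesic continues to minimize beyond $p$, so no point of the segment from $p$ to $x$ is conjugate to $p$. Hence $\ell=|\exp_p^{-1}(\cdot)|$, for the branch determined by the segment, is smooth near $x$. We have $\rho\leq\delta+\ell$ near $x$, with equality at $x$. Since $\Ric=0$, the Riccati equation along the segment gives $\Delta\ell(x)\leq(n-1)/\ell(x)$. Therefore $\frac12(\delta+\ell)^2$ is an upper barrier for $f$ at $x$, and its Laplacian at $x$ is at most
\[
1+(n-1)\frac{\rho(x)}{\rho(x)-\delta}.
\]
This tends to $n$ as $\delta\to0$, so $\Delta f\leq n$ in the barrier sense. If $w$ is a local smooth solution of $\Delta w=n$, Calabi's maximum principle shows that $f-w$ is superharmonic. Thus $\Delta f\leq n$ also holds in the sense of distributions.
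\end{proof}

\begin{prop}\label{prop:stationary}
Let $\omega\in\K_C$. Then
\begin{equation}\label{eq:variation}
\frac{d}{d\lambda}\Big|_{\lambda=1}\Theta(\omega_\lambda)=-\int_\CC e^{-f}\,d\mu .
\end{equation}
If this derivative vanishes, then $f$ is smooth and $\nabla^2f=g$.
\end{prop}

\begin{proof}
The metric $\omega_\lambda$ is isometric to $\lambda^{-2}\omega$, so $\Theta(\omega_\lambda)=\lambda^{-n}\int e^{-f/\lambda^2}dV$. The left-hand side of \eqref{eq:variation} is therefore $\int(2f-n)e^{-f}dV$.

Choose compactly supported cutoffs $\chi_j$ increasing to $1$, with $\chi_j=1$ on $\{1/j\leq r\leq j\}$ and $|\nabla\chi_j|\leq C'/r$. Testing $\mu$ with the Lipschitz function $\chi_je^{-f}$ and using $|\nabla f|^2=2f$, we get
\[
\int\chi_je^{-f}\,d\mu=\int\chi_j(n-2f)e^{-f}\,dV+\int e^{-f}\langle\nabla f,\nabla\chi_j\rangle\,dV .
\]
Since $|\nabla f||\nabla\chi_j|\leq C'$, the last term tends to $0$ as $j\to\infty$. This proves \eqref{eq:variation}.

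If the derivative vanishes, then $\mu=0$ by Lemma \ref{lem:comparison}. So $\Delta f=n$, and $f$ is smooth by elliptic regularity. Bochner's formula gives $|\nabla^2f|^2=\frac12\Delta|\nabla f|^2=\Delta f=n$. Hence $|\nabla^2f-g|^2=n-2n+n=0$.
\end{proof}

\subsection{The Scaling Fields Agree}\label{sec:field}

\begin{prop}\label{prop:field}
Let $\omega\in\K_C$, and suppose that $f$ is smooth with $\nabla^2f=g$. Then $\omega$ is a K\"ahler cone metric with scaling field $X$.
\end{prop}

\begin{proof}
Fix $x\in\CC$. The orbit $\gamma(s+it)=\exp(sX+t\xi)(x)$ is a holomorphic map $\C\to\CC$, and $r(\gamma(s+it))=e^sr(x)$. By \eqref{eq:rho}, the function
\[
u(s+it)=\log f(\gamma(s+it))-2s
\]
is bounded on $\C$. Because $g$ is K\"ahler and $\gamma$ is holomorphic,
\begin{equation}\label{eq:levi}
\begin{aligned}
u_{ss}+u_{tt}&=(\nabla^2\log f)(X,X)+(\nabla^2\log f)(\xi,\xi)\\
&=\frac{2f|X|^2-(Xf)^2-(\xi f)^2}{f^2}.
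\end{aligned}
\end{equation}
The vectors $X$ and $\xi=JX$ are $g$-orthogonal and have equal length. Hence
\[
(Xf)^2+(\xi f)^2\leq|X|^2|\nabla f|^2=2f|X|^2 .
\]
So $u$ is a bounded subharmonic function on $\C$, and is therefore constant.

This says that $Xf=2f$ and $\xi f=0$, and then \eqref{eq:levi} gives $|X|^2=2f$. Consequently
\[
|X-\nabla f|^2=|X|^2-2Xf+|\nabla f|^2=0 .
\]
Thus $X=\nabla f=\rho\nabla\rho$ and $\LL_Xg=2g$. The flow of $X$ identifies $\CC$ with $\R_+\times\{\rho=1\}$, and under this identification $g=d\rho^2+\rho^2g|_{\{\rho=1\}}$ and $X=\rho\partial_\rho$.
\end{proof}

\subsection{Proof of the Liouville Theorem}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
By Corollary \ref{cor:compact} and Lemma \ref{lem:cont}, $\Theta$ attains its maximum and its minimum on $\K_C$. Let $\omega'$ be any point at which either is attained. Since $\omega'_\lambda\in\K_C$ for all $\lambda>0$, the derivative \eqref{eq:variation} vanishes at $\omega'$. Propositions \ref{prop:stationary} and \ref{prop:field} and Theorem \ref{thm:NS} now give $\omega'=\Psi^*\omega_\CC$ with $\Psi\in\AutS$. Such a $\Psi$ fixes the apex, so $\Theta(\omega')=\Theta(\omega_\CC)$.

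The maximum and the minimum are therefore equal, and every point of $\K_C$ is a maximum point. In particular, the previous paragraph applies to the given metric $\omega$, which lies in $\K_C$ by Corollary \ref{cor:compact}.
\end{proof}

\begin{remark}
Theorem \ref{thm:NS} is needed only to produce the automorphism. For a cone metric, $\Theta$ is a dimensional constant times the volume of the link, and by Stokes' theorem this volume depends only on the Reeb field \cite{MSY}. So even without Theorem \ref{thm:NS}, the argument shows that $\omega$ is a Ricci-flat cone metric with scaling field $X$.
\end{remark}

\section{The $C^{0,\alpha}$-Estimate near the Apex}\label{sec:holder}

From now on, norms, balls and covariant derivatives refer to $\omega_\CC$ unless indicated otherwise, and $\|\cdot\|_W$ is the supremum norm on $W$. Put
\[
\M=\{\Psi^*\omega_\CC\mid\Psi\in\AutS\}.
\]
Elements of $\M$ are fixed by rescaling. Hence $|\pi-\pi'|$ is independent of $r$ for $\pi,\pi'\in\M$. Theorem \ref{thm:liouville} says that $\K_C\subset\M$.

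\subsection{The Seminorm}

We recall the seminorm introduced in \cite[Section 3.1]{Kle}.

\begin{definition}\label{def:seminorm}
Cover $S_1$ by finitely many holomorphic coordinate balls. Let $\UU$ consist of their images under all $\Phi_\lambda$, with the transported coordinates. For $W\subset\CC$, let $\Sigma^2_{\loc}(W)$ consist of $0$ and the $(1,1)$-forms with constant coefficients on some member of $\UU$ that contains $W$. Let $\Sigma^2_{3C}=\M\cap\K_{3C}$. Then
\[
[\omega]'_{\alpha,B_1(o),\Sigma^2_{3C}\times\Sigma^2_{\loc}}
=\sup_{x,s,\nu}\;s^{-\alpha}\inf_{\pi\in\Sigma^2_{3C},\ \eta\in\Sigma^2_{\loc}(W)}\|\omega-\pi-\eta\|_W ,
\]
where $x\in B_1(o)\cup\{o\}$, $s,\nu>0$ and $W=(B_s(x)\cap B_1(o))\setminus B_\nu(x)$.
\end{definition}

\subsection{Interior Estimates}

\begin{lemma}\label{lem:interior}
Let $U'\Subset U\Subset\CC$ be open, let $\omega$ be a K\"ahler metric on $U$ satisfying \eqref{eq:hyp}, and let $\pi\in\K_C$. Then
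\[
\|\omega-\pi\|_{C^{1,1/2}(U')}\leq C'\left(\|\omega-\pi\|_U+\|\Scal(\omega)\|_U\right),
\]
with $C'$ independent of $\omega$ and $\pi$. If $\Scal(\omega)=0$, the same holds with any $C^k$-norm on the left.
\end{lemma}

\begin{proof}
We work on coordinate balls and shrink them at each step. Write $\omega=\ddb u$ as in \eqref{eq:pot}. Then
\begin{equation}\label{eq:system}
\log\det(u_{j\bar k})=F,\qquad\Delta_\omega F=-\Scal(\omega),
\end{equation}
with $F$ bounded. The De Giorgi-Nash-Moser estimate \cite[Theorem 8.24]{GT} bounds $F$ in some $C^{0,\gamma}$, so Theorem \ref{thm:EK} bounds $\omega$ in some $C^{0,\beta}$. The $W^{2,p}$-estimate \cite[Theorem 9.11]{GT} then bounds $F$ in $C^{1,1/2}$. Differentiating the first equation and applying the Schauder estimates twice, we bound $\omega$ in $C^{1,1/2}$. If $\Scal(\omega)=0$, applying the Schauder estimates to the two equations in turn bounds all derivatives of $\omega$.

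Let $\epsilon=\|\omega-\pi\|_U+\|\Scal(\omega)\|_U$ and $G=\log(\omega^m/\pi^m)$. Then $|G|\leq C'\epsilon$ and $\Delta_\omega G=-\Scal(\omega)$, so $\|G\|_{C^{1,1/2}}\leq C'\epsilon$. By \eqref{eq:pot}, $\omega-\pi=\ddb v$ with $|v|\leq C'\epsilon$. The function $v$ solves
\[
\int_0^1\tr_{(1-t)\pi+t\omega}(\ddb v)\,dt=G .
\]
This is a uniformly elliptic linear equation with coefficients bounded in $C^{1,1/2}$, so $\|v\|_{C^{3,1/2}}\leq C'\epsilon$. If $\Scal(\omega)=0$, these two linear estimates hold to every order.
\end{proof}

\begin{corollary}\label{cor:limit}
Let $\omega_i$ be K\"ahler metrics on $B_{R_i}(o)$ satisfying \eqref{eq:equiv}, where $R_i\to\infty$ and $\sup|\Scal(\omega_i)|\to0$. Then a subsequence converges in $C^1_{\loc}(\CC)$ to an element of $\M\cap\K_C$.
\end{corollary}

\begin{proof}
Lemma \ref{lem:interior} with $\pi=\omega_\CC$ gives a subsequential limit of class $C^{1,1/2}_{\loc}$. It satisfies \eqref{eq:equiv}, and it solves \eqref{eq:system} weakly with scalar curvature zero. Schauder theory, applied to the two equations in turn, shows that it is smooth. Now apply Theorem \ref{thm:liouville}.
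\end{proof}

\subsection{Decay on Annuli}

Let $\alpha_0$ be the constant of Proposition \ref{prop:linear}, which depends only on $(L,h)$.

\begin{prop}\label{prop:decay}
Let $0<\alpha<\alpha_0$, and let $\omega$ be a K\"ahler metric on $B_3(o)$ satisfying \eqref{eq:hyp}. There is $\pi\in\M\cap\K_C$ such that
\begin{equation}\label{eq:decay}
|\nabla^k(\omega-\pi)|\leq C_k'r^{\alpha-k}\qquad\text{for }r\leq2
\end{equation}
and $k=0,1$. If $\Scal(\omega)=0$, this holds for all $k$. The constants depend only on the cone, $C$, $D$, $\alpha$ and $k$.
\end{prop}

\begin{proof}
For $j\in\mathbb Z$, put $A_j=\{2^{-j-1}\leq r\leq2^{-j}\}$ and
\[
e_j(\omega)=\inf_{\pi\in\M}\|\omega-\pi\|_{A_j}.
\]
For $j\geq0$ these numbers are bounded in terms of $C$ and $m$. Consecutive annuli share a level set of $r$, so for $\pi,\pi'\in\M$ we have
\begin{equation}\label{eq:chain}
\|\pi-\pi'\|_\CC\leq\|\omega-\pi\|_{A_j}+\|\omega-\pi'\|_{A_{j+1}}.
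\end{equation}
The main claim is that, with $C'$ independent of $\omega$,
\begin{equation}\label{eq:claim}
e_j(\omega)\leq C'2^{-\alpha j}\qquad\text{for all }j\geq0 .
\end{equation}

\emph{Step 1: Choosing the scale.} If \eqref{eq:claim} fails, there are metrics $\omega_i$ satisfying \eqref{eq:hyp} and integers $N_i\geq0$ with $2^{\alpha N_i}e_{N_i}(\omega_i)\to\infty$. The numbers
\[
M_i=\sup_{j\geq0}\,2^{\alpha\min(j,N_i)}e_j(\omega_i)
\]
are finite and tend to infinity. Choose $j_i$ at which at least half of this supremum is attained, and put $\epsilon_i=e_{j_i}(\omega_i)$. Then $\epsilon_i\geq\frac12M_i2^{-\alpha j_i}$. As $\epsilon_i$ is bounded and $\alpha<1$, it follows that $j_i\to\infty$ and $4^{-j_i}=o(\epsilon_i)$.

Let $\tilde\omega_i$ be the rescaling of $\omega_i$ by $\lambda=2^{-j_i}$. Its scalar curvature is at most $4^{-j_i}D$ in absolute value, so by the choice of $j_i$,
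\begin{equation}\label{eq:blowup}
\begin{gathered}
e_0(\tilde\omega_i)=\epsilon_i,\qquad\sup|\Scal(\tilde\omega_i)|=o(\epsilon_i),\\
e_j(\tilde\omega_i)\leq2\epsilon_i2^{\alpha|j|}\quad\text{for }j\geq-j_i .
\end{gathered}
\end{equation}
By Corollary \ref{cor:limit}, a subsequence of $\tilde\omega_i$ converges in $C^1_{\loc}$ to some $\pi_\infty\in\M\cap\K_C$. In particular $\epsilon_i\to0$.

\emph{Step 2: Linearizing.} Choose $\pi_i\in\M$ with $\|\tilde\omega_i-\pi_i\|_{A_0}\leq2\epsilon_i$. Then $\pi_i\to\pi_\infty$ uniformly on $A_0$, and hence on $\CC$. So $\pi_i\in\K_{2C}$ for large $i$, and $\pi_i\to\pi_\infty$ in $C^\infty_{\loc}$ by Corollary \ref{cor:compact}. On every other annulus $A_j$ with $j\geq-j_i$, choose an element of $\M$ within $3\epsilon_i2^{\alpha|j|}$ of $\tilde\omega_i$. Summing \eqref{eq:chain} from $0$ to $j$ gives a geometric series, and we obtain
\[
|\tilde\omega_i-\pi_i|\leq C'\epsilon_i(r^\alpha+r^{-\alpha})\qquad\text{for }r\leq2^{j_i}.
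\]
By Lemma \ref{lem:interior} and \eqref{eq:blowup}, a subsequence of $(\tilde\omega_i-\pi_i)/\epsilon_i$ converges in $C^1_{\loc}$. The limit is a closed real $(1,1)$-form $\eta$ on $\CC$ with $|\eta|\leq C'(r^\alpha+r^{-\alpha})$.

The functions $G_i=\epsilon_i^{-1}\log(\tilde\omega_i^m/\pi_i^m)$ converge in $C^1_{\loc}$ to $\tr_{\pi_\infty}\eta$, and
\[
\Delta_{\tilde\omega_i}G_i=-\epsilon_i^{-1}\Scal(\tilde\omega_i)\longrightarrow0 .
\]
Hence $\tr_{\pi_\infty}\eta$ is weakly harmonic for $\pi_\infty$. The cone $(\CC,\pi_\infty)$ is isomorphic to $(\CC,\omega_\CC)$, so Proposition \ref{prop:linear} applies to it with the same $\alpha_0$. We obtain a real holomorphic vector field $V$ with $[V,X]=0$ and $\eta=\LL_V\pi_\infty$.

\emph{Step 3: The contradiction.} The field $V$ descends to the compact quotient of $\CC$ by $\Phi_2$. It is therefore complete, and its flow lies in $\AutS$. Put $\pi_i'=\exp(\epsilon_iV)^*\pi_i\in\M$. Uniformly on $A_0$,
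\[
\pi_i'=\pi_i+\epsilon_i\LL_V\pi_i+O(\epsilon_i^2)=\pi_i+\epsilon_i\eta+o(\epsilon_i)=\tilde\omega_i+o(\epsilon_i).
\]
This contradicts $e_0(\tilde\omega_i)=\epsilon_i$ and proves \eqref{eq:claim}.

\emph{Step 4: Summation.} Now choose $\pi_j\in\M$ with $\|\omega-\pi_j\|_{A_j}\leq C'2^{-\alpha j}$. By \eqref{eq:chain}, the $\pi_j$ converge uniformly on $\CC$ to a scale-invariant form $\pi$, and $\|\pi_j-\pi\|_\CC\leq C'2^{-\alpha j}$. Thus $|\omega-\pi|\leq C'r^\alpha$ for $r\leq1$. Letting $r\to0$ shows that $\pi$ satisfies \eqref{eq:equiv}, so the same bound holds on all of $B_3(o)$ with a larger $C'$. For large $j$ the $\pi_j$ lie in the compact set $\K_{2C}$. Hence $\pi$ is smooth and Ricci-flat, and $\pi\in\K_C\subset\M$.

Finally, let $0<\lambda\leq2$. On $U=\{\frac12<r<\frac32\}$ we have $|\omega_\lambda-\pi|\leq C'\lambda^\alpha$ and $|\Scal(\omega_\lambda)|\leq D\lambda^2\leq4D\lambda^\alpha$. Applying Lemma \ref{lem:interior} to $\omega_\lambda$ near $S_1$ gives \eqref{eq:decay} on $S_\lambda$.
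\end{proof}

\subsection{The H\"older Bound and the Asymptotics at $o$}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\pi$ from Proposition \ref{prop:decay}, so that $\pi\in\Sigma^2_{3C}$. Choose $\kappa\in(0,\frac12)$ such that, for every $y\in S_1$, the ball $B_\kappa(y)$ lies in a fixed compact subset of one of the finitely many balls that define $\UU$. Let $x$, $s$ and $W$ be as in Definition \ref{def:seminorm}.

If $s\geq\kappa r(x)$, then $r\leq(1+\kappa^{-1})s$ on $W$. So $\|\omega-\pi\|_W\leq C's^\alpha$, and we take $\eta=0$.

If $s<\kappa r(x)$, then $B_s(x)$ lies in a member of $\UU$. Let $\eta$ be the form with constant coefficients in that chart which agrees with $\omega-\pi$ at $x$. By \eqref{eq:decay} for $k=0,1$,
\[
\|\omega-\pi-\eta\|_W\leq C's\,r(x)^{\alpha-1}\leq C's^\alpha.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Take $\pi$ as above, and choose $\Psi\in\AutS$ with $\Psi^*\pi=\omega_\CC$. Then $r\circ\Psi^{-1}$ is the $\pi$-distance to the apex, so it lies between $C^{-1/2}r$ and $C^{1/2}r$. By scale invariance and the compactness of $\K_C$, we have $|\nabla^k\pi|\leq C_k'r^{-k}$. Hence \eqref{eq:decay} remains true when norms and derivatives are taken with respect to $\pi$, and for $k=0$ it holds on all of $B_3(o)$. Now pull back by $\Psi$.
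\end{proof}

\begin{remark}
In \cite{Kle} the estimates of Corollary \ref{corC} are written for $r\leq1$. When $C$ is large, $\Psi^*\omega$ need not be defined on all of that set, as the example $\omega=\frac1{100}\omega_\CC$ shows. This is why we have specified the domains. Before pulling back, the estimates \eqref{eq:decay} hold on the fixed set $\{r\leq2\}$.
\end{remark}

\appendix

\section{Closed $(1,1)$-Forms with Harmonic Trace}\label{app}

The next proposition corresponds to the results of \cite[Appendix C]{Kle}. The separation of variables follows Cheeger-Tian \cite{CT} and Hein-Sun \cite{HS}. We apply it directly to the $2$-form, which avoids constructing a potential.

\begin{prop}\label{prop:linear}
There is $\alpha_0\in(0,1]$, depending only on $(L,h)$, such that the following holds for $0<\alpha<\alpha_0$. Let $\eta$ be a closed real $(1,1)$-form of class $C^1$ on $\CC$. Suppose that $\tr_{\omega_\CC}\eta$ is weakly harmonic and that $|\eta|\leq C'(r^\alpha+r^{-\alpha})$. Then $\eta=\LL_V\omega_\CC$ for a real holomorphic vector field $V$ with $[V,X]=0$.
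\end{prop}

\begin{proof}
Put $t=\log r$, so that $g_\CC=e^{2t}(dt^2+h)$. Let $\Delta_H\geq0$ be the Hodge Laplacian of $(L,h)$. Consider the two ordinary differential equations
\begin{align}
\partial_t(\partial_t+n-2)y&=\sigma y,\label{eq:ode0}\\
(\partial_t+2)(\partial_t+n-2)y&=\sigma y.\label{eq:ode1}
\end{align}
Here $\sigma$ runs over the eigenvalues of $\Delta_H$ on functions in \eqref{eq:ode0}, and on coclosed $1$-forms in \eqref{eq:ode1}. The characteristic roots are real, only finitely many lie in any bounded interval, and $0$ is never a double root. Choose $\alpha_0\in(0,1]$ so that there is no nonzero root in $(-\alpha_0,\alpha_0)$. Then any solution of either equation on $\R$ with $|y|\leq C'e^{\alpha|t|}$ is constant. It is zero unless $\sigma=0$ in \eqref{eq:ode0} or $\sigma=2(n-2)$ in \eqref{eq:ode1}.

The coefficients of the harmonic function $\tr_{\omega_\CC}\eta$ in an eigenbasis of $L$ solve \eqref{eq:ode0}, so this function is constant. After subtracting a multiple of $\LL_X\omega_\CC=2\omega_\CC$, we may assume that $\eta$ is trace-free. Then $*\eta=-\eta\wedge\omega_\CC^{m-2}/(m-2)!$, so $\eta$ is closed and coclosed. In particular it is smooth.

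Write $\eta=r^2(dt\wedge a+b)$, where $a$ and $b$ are $t$-dependent forms on $L$. Their $h$-norms are $O(e^{\alpha|t|})$. The equations $d\eta=0$ and $d^*\eta=0$ give
\[
(\partial_t+2)b=d_La,\qquad d_L^*a=0,\qquad(\partial_t+n-2)a=d_L^*b .
\]
Hence $(\partial_t+2)(\partial_t+n-2)a=\Delta_Ha$, and the coefficients of $a$ in an eigenbasis of coclosed $1$-forms solve \eqref{eq:ode1}. It follows that $a$ is independent of $t$ and that $\Delta_Ha=2(n-2)a$. The first equation now gives $b=\frac12d_La+e^{-2t}b_0$, and the growth bound forces $b_0=0$. Therefore
\[
\eta=\tfrac12\,d(r^2a).
\]

Let $K$ be the vector field on $L$ that is $h$-dual to $a$. Since $d_L^*a=0$ and $\Ric_h=(n-2)h$, the Bochner-Yano formula \cite{Yano} gives
\[
\frac12\int_L|\LL_Kh|^2=\int_L\big(\langle\Delta_Ha,a\rangle-2\Ric_h(K,K)\big)=0 .
\]
So $K$ extends to a Killing field of $g_\CC$ that commutes with $X$, and its dual $1$-form is $K^\flat=r^2a$. Consequently $\eta(v,w)=g_\CC(\nabla_vK,w)$. As $\eta$ has type $(1,1)$, the endomorphism $\nabla K$ commutes with $J$, which means that $K$ is real holomorphic. The field $V=-\frac12JK$ is then real holomorphic, commutes with $X$, and satisfies
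\[
\LL_V\omega_\CC=d\big(g_\CC(JV,\cdot)\big)=\tfrac12\,dK^\flat=\eta.\qedhere
\]
\end{proof}

\end{document}
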